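\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Inevitability of discontinuities]{Inevitability of discontinuities in the Stefan problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

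\begin{abstract}
We prove that discontinuities in time cannot be avoided in the two-phase Stefan problem with surface tension, in any dimension $d\ge2$ and for crystals of any shape. We consider solutions that are classical outside of a countable set of times. Until such a solution jumps, the perimeter of the crystal stays above an explicit positive bound, and if the melt is not supercooled at infinity, a jump must occur in finite time. Results of this kind were previously available only under symmetry assumptions. We also show that neither phase can collapse locally onto a set of zero area, and we give a pointwise criterion that forces an immediate jump and bounds its extent from below. All results come from a new maximum principle: the surface energy plus the enthalpy of a Wiener sausage of the moving crystal is a supermartingale in reversed time.
\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

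Let $d\ge2$ and $\gamma>0$. In the Stefan problem with surface tension, one prescribes a solid $\Gamma_0\subset\RR^d$ and a temperature $u_0\!:\RR^d\to\RR$, and seeks their evolution $\{\Gamma_t,u(t,\cdot)\}_{t>0}$ subject to
\begin{equation}\label{SGT}
\begin{cases}
\partial_t u=\frac12\Delta u & \text{in }\RR^d\setminus\partial\Gamma_t,\\
u=-\gamma H & \text{on }\partial\Gamma_t,\\
V=\frac12\partial_{\mathbf n}u^{\mathrm{sol}}-\frac12\partial_{\mathbf n}u^{\mathrm{liq}} & \text{on }\partial\Gamma_t.
\end{cases}
\end{equation}
Here $\mathbf n$ is the normal pointing out of the solid, $V$ is the speed of the interface in that direction, and $H$ is the sum of the principal curvatures, which is positive for a ball. The superscripts indicate the phase in which the derivative is taken. The second line is the Gibbs-Thomson law, and the third is the balance of latent heat.

\medskip

Classical solutions exist for a short time \cite{Rad,EPS}, and global weak solutions have been constructed by Luckhaus \cite{Lu} and by R\"oger \cite{Ro}. Weak solutions may jump in time, and they are not unique. A series of papers seeks to restore uniqueness by prescribing the jumps. This has been carried out for a flat interface \cite{DIRT,DNS} and under radial symmetry \cite{NS,GNS1}. For general shapes, Guo, Nadtochiy and Shkolnikov \cite{GNS2} propose to describe a jump by a continuous \textit{cascade} of aggregates, whose arrival time function $w$ solves
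\begin{equation}\label{cascade}
\dv\bigg(\frac{\nabla w}{|\nabla w|^2}+\gamma\frac{\nabla w}{|\nabla w|}\bigg)=-1-u(s-,\cdot),
\end{equation}
where $s$ is the time of the jump.

The premise of this program is that jumps are a generic feature of \eqref{SGT}. To our knowledge, the premise has been verified only in symmetric situations. Meirmanov \cite{Mei} proved that spherically symmetric classical solutions in $\RR^3$ can break down. The computations in \cite{MWH,BMM} show the melting speed of a ball becoming infinite at a positive radius, and relate this to the abrupt melting of nanoparticles. Lower bounds on the size of a jump are known in one dimension \cite{HLS} and in the radial case \cite{NS}. The jumps of the solutions in \cite{Lu} do not settle the question, since they can be triggered by the global minimization in the construction.

Under symmetry, the boundary value $-\gamma H$ is a known function of the position. In general it has neither a sign nor an a priori bound, and there is no comparison principle. It is therefore conceivable that a crystal escapes the jump by oscillating or by forming fingers. Indeed, continuous extinction is the normal behavior when $\gamma=0$ (see \cite{HR,FRT,KW}), and it also occurs in the quasi-stationary version of \eqref{SGT} (see Subsection \ref{ex:ball}).

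\medskip

In this paper we show that no such escape is possible. We assume throughout that $M:=\|u_0\|_\infty<\infty$, that $\Gamma_0$ has finite perimeter, and that either $\Gamma_0$ or its complement is bounded. We set $\chi_\infty:=0$ in the first case and $\chi_\infty:=1$ in the second. Let $\chi_t:=\bone_{\Gamma_t}$, and let $e:=u-\chi$ be the enthalpy. The first and third lines of \eqref{SGT} say that $\partial_te=\frac12\Delta e+\frac12\Delta\chi$. In terms of the heat kernel $G_t(x):=(2\pi t)^{-d/2}\exp(-|x|^2/2t)$, this reads
\begin{equation}\label{duhamel}
e(t,\cdot)=G_t*e_0+\frac12\int_0^t\Delta G_{t-s}*\chi_s\,\dd s,\qquad e_0:=u_0-\chi_0.
\end{equation}

\begin{definition}\label{def:sol}
We call $(u,\Gamma)$ a \textit{continuous solution} on $[0,T)$ if:
\begin{enumerate}[(i)]
\item On each compact subinterval, the functions $\chi_t-\chi_\infty$ vanish outside of a common ball.
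\item The maps $t\mapsto\chi_t-\chi_\infty\in L^1(\RR^d)$ and $t\mapsto\Per(\Gamma_t)\in\RR$ are continuous on $[0,T)$.
\item Equation \eqref{duhamel} holds for all $t\in[0,T)$.
\item The solution is classical on an open set $\cR\subset(0,T)$ with a countable complement. That is, for $t\in\cR$, the set $\Gamma_t$ is open with a smoothly evolving boundary, $u$ is continuous and is smooth up to the interface in each phase, and \eqref{SGT} holds.
\end{enumerate}
A \textit{jump} is a failure of the continuity in (ii).
\end{definition}

Every classical solution with a locally in time bounded temperature is a continuous solution on its interval of existence. The definition also allows continuations through singular times, at which the topology may change and the curvature and the speed may be infinite. It involves no rule for resolving jumps. Our first main result is the following.

\begin{theorem}\label{thm:main}
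Let $\Gamma_0$ be bounded with $|\Gamma_0|>0$, and let $(u,\Gamma)$ be a continuous solution on $[0,T)$.
\begin{enumerate}[(a)]
\item There is a $c=c(d)>0$ such that, for all $t\in[0,T)$ and all bounded sets $F\supset\Gamma_t$,
\begin{equation}\label{lower}
\Per(F)\ge c\,\min\bigg\{|\Gamma_0|^{1/d},\ \frac{\gamma}{M+\log(2+t/\gamma^2)}\bigg\}^{d-1}.
\end{equation}
\item Suppose that $u_0^-\in L^1(\RR^d)$ and $u_0-u_\infty\in L^2(\RR^d)$ for a constant $u_\infty\ge0$. Then $T\le T_*$, where $T_*<\infty$ depends only on $\gamma$, $u_0$ and $\Gamma_0$.
\end{enumerate}
\end{theorem}

Part (a) applies to $F=\Gamma_t$ and to any ball containing $\Gamma_t$. Thus, the perimeter and the diameter of a crystal cannot tend to zero without a jump. Under the hypothesis of (b), \textit{every} classical solution breaks down in finite time, while the crystal still has a definite size. Moreover, every global continuation that satisfies (i), (iv), and (iii) until its first jump, does jump by the time $T_*$. Exchanging the phases gives the same conclusions for a freezing drop.

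Our second main result is local, and requires no assumption at infinity.

\begin{theorem}\label{thm:local}
Let $(u,\Gamma)$ be a continuous solution on $[0,T)$, $T<\infty$, that is classical on some interval $(t_0,T)$. Let $\Gamma^*$ be the set of all limits of sequences $x_n\in\Gamma_{t_n}$ with $t_n\uparrow T$. Then, for every open $U\subset\RR^d$, either $\Gamma^*\cap U=\emptyset$ or $\cH^{d-1}(\Gamma^*\cap U)>0$. The same holds for the liquid phase.
\end{theorem}

Hence, an isolated crystal or drop does not shrink to a point, whatever the other components do, and in $d\ge3$ a wire does not thin down to a curve.

\medskip

The third main result identifies states that force an immediate jump. Closures, interiors and boundaries of measurable sets are understood in the essential sense; for example, $\overline{E}$ is the support of $\bone_E$. We write $\underline f(x)$ and $\overline f(x)$ for the essential lower and upper limits of a function $f$ at $x$. We consider solutions that attain the initial interface, in the sense that
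\begin{equation}\label{attain}
\text{for each }\eta>0\text{ and all small }t,\text{ the set }\Gamma_t\triangle\Gamma_0\text{ lies within distance }\eta\text{ of }\partial\Gamma_0.
\end{equation}

\begin{theorem}\label{thm:crit}
Suppose that there is a continuous solution satisfying \eqref{attain}, and let $x_0\in\partial\Gamma_0$.
\begin{enumerate}[(a)]
\item Let $D$ be an open set with a smooth compact boundary through $x_0$, of mean curvature $H_D$. Then
\[
\underline{e_0}(x_0)+\gamma H_D(x_0)\le0\ \text{ if }D\supset\Gamma_0,\qquad
1+\overline{e_0}(x_0)+\gamma H_D(x_0)\ge0\ \text{ if }D\subset\Gamma_0.
\]
In particular, if $u_0$ is continuous and $\partial\Gamma_0$ is smooth, then $|u_0+\gamma H|\le1$ on $\partial\Gamma_0$.
\item Suppose that $\partial\Gamma_0$ is smooth and that $\Gamma_t\supset\Gamma_0$ for small $t$. Let $u^{\mathrm{sol}}$, $u^{\mathrm{liq}}$ be the essential upper limits of $u_0$ at $x_0$ from the two phases. If $u^{\mathrm{sol}}+\gamma H(x_0)\le0$, then $1+u^{\mathrm{liq}}+\gamma H(x_0)\ge0$.
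\end{enumerate}
\end{theorem}

The constant $1$ is the exact threshold for a flat interface (see Subsection \ref{ex:flat}). Applied to the state after a jump, Theorem \ref{thm:crit} limits how early the jump can stop. The two alternatives below correspond to the energy solutions of \cite{Lu} and to the one-phase physical jumps of \cite{GNS2}.

\begin{corollary}\label{cor:jump}
Let the solid jump at time $s$ from $\Gamma_{s-}$ to $\Gamma_s\supset\Gamma_{s-}$. Suppose that $u(s,\cdot)$ is bounded, that a continuous solution satisfying \eqref{attain} starts from $(u(s,\cdot),\Gamma_s)$, and that one of the following holds:
\begin{enumerate}
\item[(E)] $e(s,\cdot)=e(s-,\cdot)$.
\item[(P)] The temperature is unchanged outside of $\Gamma_s$, the interface $\partial\Gamma_s$ is smooth, the limit of $u(s,\cdot)$ on it from the solid is $-\gamma H$, and the solid does not recede after time $s$.
\end{enumerate}
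Let $\{D_\lambda\}_{\lambda\in[0,1]}$ be a smooth family of bounded smooth domains such that
\begin{equation}\label{downhill}
1+\overline{u(s-,\cdot)}+\gamma H_{D_\lambda}<0\quad\text{on }\partial D_\lambda\setminus\operatorname{int}\Gamma_{s-},\quad\lambda\in[0,1].
\end{equation}
If $\overline{D_0}\subset\operatorname{int}\Gamma_s$, then $\overline{D_1}\subset\operatorname{int}\Gamma_s$.
\end{corollary}

For the sublevel sets of a smooth solution to \eqref{cascade}, condition \eqref{downhill} says that $\dv(\nabla w/|\nabla w|^2)>0$, i.e., that the cascade is gaining energy. Under either rule, a jump cannot terminate in this stage.

\medskip

All of these results follow from one inequality. For a set $F$ such that $\bone_F-\chi_\infty$ has compact support, let
\[
\cJ_t(F):=\gamma\Per(F)+\int_{\RR^d}(\bone_F-\chi_\infty)\,e(t,x)\,\dd x .
\]
We call $F$ \textit{admissible at time $t$} if, in addition, $F\supset\Gamma_t$ and $\Per(F)<\infty$. Given a standard Brownian motion $W$ in $\RR^d$, we define the Wiener sausage of the moving crystal by
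\[
S_{a,b}(F):=(F+W_b-W_a)\,\cup\bigcup_{t\in(a,b)\cap\cR}(\Gamma_t+W_t-W_a).
\]

\begin{theorem}[Sausage inequality]\label{thm:sausage}
For every continuous solution, all $0\le a<b<T$, and all $F$ admissible at time $b$,
\begin{equation}\label{sausage}
\EE\big[\cJ_a\big(S_{a,b}(F)\big)\big]\le\cJ_b(F).
\end{equation}
\end{theorem}

By the Markov property, $r\mapsto\cJ_{b-r}(S_{b-r,b}(F))$ is then a supermartingale. Neither the curvature nor the speed of the interface appears in \eqref{sausage}.

\begin{remark}
Here is the heuristic behind \eqref{sausage}. Suppose that the crystal melts from $\Gamma_a$ to $\Gamma_b$ so quickly that heat has no time to diffuse. Every point of $\Gamma_a\setminus\Gamma_b$ retains the temperature $-\gamma H$ that it had when the interface passed through it. Since the integral of $H$ over the swept region equals the loss of perimeter,
\[
\gamma\Per(\Gamma_a)-\gamma\Per(\Gamma_b)=-\int_{\Gamma_a\setminus\Gamma_b}e\,\dd x .
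\]
The same balance underlies the perimeter estimate in \cite{GNS2}. If $\Gamma_a$ is small and $\Gamma_b=\emptyset$, it equates a surface term to a volume term, which is impossible. Our observation is that this computation becomes a rigorous inequality, at any speed and without monotonicity, once the swept region is viewed in a Brownian frame. The Feynman-Kac representation of $u$ that we use is taken from \cite{DNS,NS}, and it appears without symmetry in \cite{SST}. The new step is to drive all starting points by \textit{the same} Brownian path. The curvatures at their hitting points then add up to an upper bound on the increment of a perimeter.
\end{remark}

\begin{remark}
Let us state what is not proved. We do not construct solutions beyond a jump, and we do not address their uniqueness. We make no claim about weak solutions with uncountably many singular times. The first singular time need not be the time of the first jump. Finally, \eqref{lower} concerns the perimeter rather than the volume. A collapse onto a hypersurface of positive area is not excluded; it would be a jump of the surface energy.
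\end{remark}

The paper is organized as follows. Section \ref{se:sausage} derives the sausage inequality, first for classical solutions and then across singular times. Section \ref{se:perim} contains the proofs of Theorems \ref{thm:main} and \ref{thm:local}. In Section \ref{se:jump}, we prove Theorem \ref{thm:crit} and Corollary \ref{cor:jump}. Section \ref{se:ex} compares the results with explicit examples.

\section{Derivation of the sausage inequality}\label{se:sausage}

We identify sets that differ by a null set, and write $B_R(x)$ for open balls, with $B_R:=B_R(0)$. For $0\le\zeta\in C_c^\infty(\RR^d)$, let $\Per_\zeta(E):=\int\zeta\,\dd|D\bone_E|$. We use the following standard facts (see, e.g., \cite{Mag}). Both $\Per$ and $\Per_\zeta$ are lower semicontinuous in $L^1_{\mathrm{loc}}$ and submodular, the latter meaning that
\begin{equation}\label{submod}
\Per_\zeta(E\cup E')+\Per_\zeta(E\cap E')\le\Per_\zeta(E)+\Per_\zeta(E').
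\end{equation}
For a $C^1$ vector field $\xi$ with $|\xi|\le1$, one has $\Per_\zeta(E)\ge\int_E\dv(\zeta\xi)\,\dd x$, with equality if $E$ is smooth and $\xi$ is its outer normal on $\partial E$. Finally, the total variation $\|Df\|$ of $f\in\mathrm{BV}(\RR^d)$ satisfies $\|Df\|\ge c_d\|f\|_{d/(d-1)}$.

The map $(u,\Gamma)\mapsto(-u,\RR^d\setminus\Gamma)$ takes continuous solutions to continuous solutions and turns $e$ into $-1-e$. We refer to it as \textit{exchanging the phases}.

\subsection{Estimates on the enthalpy}

For $f\in\mathrm{BV}(\RR^d)$, we have
\begin{equation}\label{kernel}
\|\Delta G_\tau*f\|_1\le C\min\big\{\tau^{-1/2}\|Df\|,\ \tau^{-1}\|f\|_1\big\},\qquad
\|\Delta^2G_\tau*f\|_1\le C\tau^{-3/2}\|Df\|.
\end{equation}
Also $\|\Delta G_\tau*\chi_s\|_\infty\le C/\tau$, so that $\|\Delta G_\tau*\chi_s\|_2\le C\tau^{-3/4}\Per(\Gamma_s)^{1/2}$. By dominated convergence, the integral in \eqref{duhamel} is a continuous function of $t$ with values in $L^2(\RR^d)$. Moreover, \eqref{duhamel} shows that $u$ is bounded away from the interface. Hence, $u$ is bounded on $[a,b]\times\RR^d$ whenever $[a,b]\subset\cR$.

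\begin{lemma}\label{le:thermal}
There is a $C=C(d)$ such that, for all bounded $f\in\mathrm{BV}(\RR^d)$ with compact support, all $\varepsilon>0$, and all $0\le s\le t<T$,
\begin{align}
\bigg|\int f\,e(t,\cdot)\,\dd x\bigg|&\le\varepsilon\|Df\|+\big(M+C\log(2+t/\varepsilon^2)\big)\|f\|_1,\label{th1}\\
\bigg|\int f\,\big(e(t,\cdot)-e(s,\cdot)\big)\,\dd x\bigg|&\le C(M+1)\sqrt{t-s}\,\|Df\|.\label{th2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{duhamel} and $0\le\chi\le1$, the left-hand side of \eqref{th1} is at most $(M+1)\|f\|_1+\frac12\int_0^t\|\Delta G_\tau*f\|_1\,\dd\tau$. We use the first bound in the minimum of \eqref{kernel} for $\tau\le\varepsilon^2/C^2$, and the second one for larger $\tau$. This gives \eqref{th1}. Similarly, the left-hand side of \eqref{th2} is at most
\[
C\|Df\|\bigg((M+1)\int_s^t\tau^{-1/2}\,\dd\tau+\int_0^{t-s}\tau^{-1/2}\,\dd\tau+\int_0^s\int_{s-r}^{t-r}\tau^{-3/2}\,\dd\tau\,\dd r\bigg),
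\]
and each of the three integrals is at most $4\sqrt{t-s}$.
\end{proof}

We denote by $\Lambda_t:=M+C\log(2+16t/\gamma^2)$ the coefficient of $\|f\|_1$ in \eqref{th1} for $\varepsilon=\gamma/4$. Then, for $F$ of finite perimeter,
\begin{equation}\label{coercive}
\big|\cJ_t(F)-\gamma\Per(F)\big|\le\frac\gamma4\Per(F)+\Lambda_t\|\bone_F-\chi_\infty\|_1 .
\end{equation}

\begin{lemma}\label{le:semi}
\begin{enumerate}[(a)]
\item If $t_n\to t<T$ and $|F_n\triangle F|\to0$, then $\cJ_t(F)\le\liminf_n\cJ_{t_n}(F_n)$.
\item Let $s_n,t_n\to t<T$, and let $F_n$ be admissible at time $t_n$, with $\sup_n\Per(F_n)<\infty$. Then $|\Gamma_{s_n}\setminus F_n|\to0$ and
\[
\limsup_{n\to\infty}\,\big(\cJ_{s_n}(F_n\cup\Gamma_{s_n})-\cJ_{t_n}(F_n)\big)\le0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{coercive}, we may assume that the perimeters of the $F_n$ are bounded. The enthalpy terms then converge, by \eqref{th2} and by \eqref{th1} with an arbitrary $\varepsilon$. The perimeter is lower semicontinuous.

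(b) We have $\Gamma_{s_n}\setminus F_n\subset\Gamma_{s_n}\setminus\Gamma_{t_n}$, so that $F_n\cap\Gamma_{s_n}\to\Gamma_t$ in measure. By submodularity, lower semicontinuity and Definition \ref{def:sol}(ii),
\[
\Per(F_n\cup\Gamma_{s_n})-\Per(F_n)\le\Per(\Gamma_{s_n})-\Per(F_n\cap\Gamma_{s_n})\le o(1).
\]
The difference of the enthalpy terms tends to zero, again by Lemma \ref{le:thermal}.
\end{proof}

\subsection{Classical solutions}\label{subse:classical}

In this subsection, we fix $[a,b]\subset\cR$ and a set $F\supset\Gamma_b$ of locally finite perimeter. Given a continuous path $X\!:[0,b-a]\to\RR^d$ with $X_0=0$, let
\[
K_r:=\Gamma_{b-r}-X_r,\qquad A_r:=F\cup\bigcup_{q\le r}K_q,\qquad\tau(x):=\inf\{r:\,x\in\overline{K_r}\}.
\]
Thus, $\tau(x)$ is the time at which the path $x+X$, run backward from time $b$, meets the crystal. When $\tau(x)<\infty$, let $\theta(x):=u(b-\tau(x),x+X_{\tau(x)})$ be the temperature at the meeting point. The first lemma is deterministic, and it is the only place where the Gibbs-Thomson law enters the proof of \eqref{sausage}.

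\begin{lemma}\label{le:path}
For every $r$, we have $A_r=F\cup\{\tau\le r\}$ up to a null set, and $r\mapsto\bone_{A_r}$ is continuous in $L^1_{\mathrm{loc}}$. Moreover, for all $0\le\zeta\in C_c^\infty(\RR^d)$,
\begin{equation}\label{path}
\gamma\Per_\zeta(A_r)+\int_{A_r\setminus F}\zeta\,\theta\,\dd x\le\gamma\Per_\zeta(F)+\gamma\int_{A_r\setminus F}|\nabla\zeta|\,\dd x .
\end{equation}
\end{lemma}

\begin{proof}
The sets $K_q$ satisfy a uniform interior ball condition. Hence, every point of $\{\tau\le r\}=\bigcup_{q\le r}\overline{K_q}$ lies in the closure of an open ball contained in $\bigcup_{q\le r}K_q$. The difference of the two unions therefore has no points of density one, and is a null set. This proves the first claim, and with it the right-continuity of $\bone_{A_r}$. Left-continuity holds because $\{q:\,x\in K_q\}$ is relatively open for each $x$. Applying the comparison of the two unions at all rational times, we also see that
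\begin{equation}\label{enter}
\tau(x)=\inf\{q:\,x\in K_q\}\quad\text{for a.e. }x.
\end{equation}

Let $\varrho_t$ be the signed distance to $\partial\Gamma_t$, negative in $\Gamma_t$, and let $\eta>0$. Since $\gamma\Delta\varrho_t=\gamma H=-u$ on $\partial\Gamma_t$, there is a $\delta>0$ such that $\varrho_t$ is smooth and
\[
|\gamma\Delta\varrho_t+u(t,\cdot)|\le\eta\quad\text{on }\{|\varrho_t|\le\delta\},\quad t\in[a,b].
\]
Set $r_k:=k2^{-n}r$, $A^0:=F$, and $A^k:=A^{k-1}\cup K_{r_k}$ for $1\le k\le2^n$. For large $n$, each set $A^k\setminus A^{k-1}\subset K_{r_k}\setminus K_{r_{k-1}}$ lies within distance $\delta$ of $\partial K_{r_k}$. Choose a $C^1$ field $\xi$ with $|\xi|\le1$ that equals $\nabla\varrho_{b-r_k}(\cdot+X_{r_k})$ within that distance. By \eqref{submod},
\begin{align*}
\gamma\Per_\zeta(A^k)-\gamma\Per_\zeta(A^{k-1})
&\le\gamma\Per_\zeta(K_{r_k})-\gamma\Per_\zeta(K_{r_k}\cap A^{k-1})
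\le\gamma\int_{A^k\setminus A^{k-1}}\dv(\zeta\xi)\,\dd x\\
&\le\int_{A^k\setminus A^{k-1}}\Big(\zeta(x)\big(\eta-u(b-r_k,x+X_{r_k})\big)+\gamma|\nabla\zeta(x)|\Big)\,\dd x .
\end{align*}
We sum over $k$ and let $n\to\infty$. The sets $A^{2^n}$ increase to $A_r$. By \eqref{enter}, for a.e. $x\in A_r\setminus F$, the first $r_k$ with $x\in K_{r_k}$ tends to $\tau(x)$. Bounded convergence and the lower semicontinuity of $\Per_\zeta$ yield \eqref{path} up to the error $\eta\int\zeta\,\dd x$, and $\eta$ is arbitrary.
\end{proof}

From now on, $X_r:=W_b-W_{b-r}$. This is a standard Brownian motion, and stopping times refer to its filtration. Note that $A_r+X_r=S_{b-r,b}(F)$.

\begin{proposition}\label{prop:weighted}
For every stopping time $\sigma\le b-a$ and all $0\le\zeta\in C_c^\infty(\RR^d)$,
\begin{equation}\label{weighted}
\begin{split}
&\EE\bigg[\gamma\Per_\zeta(A_\sigma)+\int_{A_\sigma}\zeta(x)\,e(b-\sigma,x+X_\sigma)\,\dd x\bigg]\\
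&\quad\le\gamma\Per_\zeta(F)+\int_F\zeta\,e(b,\cdot)\,\dd x
+\EE\bigg[\gamma\int_{A_\sigma\setminus F}|\nabla\zeta|\,\dd x-\frac12\int_0^\sigma\!\!\int_{K_r}\Delta\zeta\,\dd x\,\dd r\bigg].
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
For $x\notin\overline{\Gamma_b}$, the process $Y^x_r:=u(b-r\wedge\tau(x),x+X_{r\wedge\tau(x)})$ is a bounded martingale, because $u$ is bounded and continuous, and solves the heat equation in the liquid. Therefore,
\begin{equation}\label{FK}
\EE\int_{F^c}\zeta(x)\,Y^x_\sigma\,\dd x=\int_{F^c}\zeta\,e(b,\cdot)\,\dd x .
\end{equation}
Next, by \eqref{duhamel}, the function $n(t,y):=\int\zeta(x)\,e(t,x+y)\,\dd x$ satisfies
\[
\partial_tn-\frac12\Delta_yn=\frac12\int\Delta\zeta(x)\,\chi_t(x+y)\,\dd x .
\]
It\^o's formula for $N_r:=n(b-r,X_r)$ gives
\begin{equation}\label{heat}
\EE N_\sigma=\int\zeta\,e(b,\cdot)\,\dd x-\frac12\,\EE\int_0^\sigma\!\!\int_{K_r}\Delta\zeta\,\dd x\,\dd r .
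\end{equation}
By Lemma \ref{le:path}, $Y^x_\sigma=\theta(x)$ for a.e. $x\in A_\sigma\setminus F$, and $Y^x_\sigma=e(b-\sigma,x+X_\sigma)$ for a.e. $x\notin A_\sigma$. Consequently,
\[
\int_{A_\sigma}\zeta(x)\,e(b-\sigma,x+X_\sigma)\,\dd x=N_\sigma-\int_{F^c}\zeta(x)\,Y^x_\sigma\,\dd x+\int_{A_\sigma\setminus F}\zeta\,\theta\,\dd x .
\]
It remains to add $\gamma\Per_\zeta(A_\sigma)$, apply \eqref{path} at $r=\sigma$, and take expectations using \eqref{FK} and \eqref{heat}.
\end{proof}

\begin{corollary}\label{cor:stop}
If $F$ is admissible at time $b$, then $\EE[\cJ_{b-\sigma}(A_\sigma+X_\sigma)]\le\cJ_b(F)$ for every stopping time $\sigma\le b-a$.
\end{corollary}

\begin{proof}
Suppose first that $X$ is bounded on $[0,\sigma]$. Choose $\zeta$ equal to $1$ on an open ball that contains the supports of $\bone_{A_r}-\chi_\infty$ and $\bone_{K_r}-\chi_\infty$ for all $r\le\sigma$. Since $\int_{\RR^d}\Delta\zeta\,\dd x=0$, the last expectations in \eqref{weighted} and \eqref{heat} vanish. Subtracting $\chi_\infty$ times \eqref{heat} from \eqref{weighted} gives the claim. In general, we replace $\sigma$ by its minimum with the exit time of $X$ from $B_n$, and let $n\to\infty$. Fatou's Lemma applies because, by \eqref{coercive}, the random variables are bounded from below by $-C(1+\max|X|)^d$.
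\end{proof}

\subsection{Singular times}

\begin{proof}[Proof of Theorem \ref{thm:sausage}]
Call a pair $a<b$ \textit{good} if \eqref{sausage} holds for all $F$ admissible at time $b$. By Corollary \ref{cor:stop}, this is the case when $[a,b]\subset\cR$.

\smallskip

\noindent\textbf{Step 1.} If $(a,b)$ and $(b,c)$ are good, then so is $(a,c)$. Indeed, let $F$ be admissible at time $c$. The set $S_{b,c}(F)$ contains $\Gamma_b$, by the continuity of $\chi$ and the density of $\cR$. It has finite perimeter a.s., and is thus admissible at time $b$. Moreover, it is independent of the increments of $W$ on $[a,b]$, and $S_{a,c}(F)=S_{a,b}(S_{b,c}(F))$. The claim follows by conditioning.

\smallskip

\noindent\textbf{Step 2.} Let $0\le a<b<T$. If $(a',b')$ is good whenever $a<a'<b'<b$, then $(a,b)$ is good. To see this, let $F$ be admissible at time $b$, let $a_n\downarrow a$ and $b_n\uparrow b$, and set $F_n:=F\cup\Gamma_{b_n}$. Along every Brownian path, $S_{a_n,b_n}(F_n)\to S_{a,b}(F)$ in measure. By Lemma \ref{le:semi} and Fatou's Lemma, justified as in Corollary \ref{cor:stop},
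\[
\EE\big[\cJ_a(S_{a,b}(F))\big]\le\liminf_{n\to\infty}\,\EE\big[\cJ_{a_n}(S_{a_n,b_n}(F_n))\big]\le\limsup_{n\to\infty}\,\cJ_{b_n}(F_n)\le\cJ_b(F).
\]

\noindent\textbf{Step 3.} Let $Z$ be the set of $t\in(0,T)$ that have no neighborhood in which all pairs are good. It is relatively closed and disjoint from $\cR$, hence countable. If $Z\ne\emptyset$, it has an isolated point $t_1$, by Baire's Theorem. By compactness and Step 1, all pairs that are close to $t_1$ and strictly on one side of it are good. Step 2 extends this to pairs with an endpoint at $t_1$, and Step 1 to pairs on opposite sides of $t_1$. This contradicts $t_1\in Z$. Thus $Z=\emptyset$, and all pairs in $(0,T)$ are good by compactness and Step 1. Step 2 covers the case $a=0$.
\end{proof}

\section{Perimeter of melting aggregates}\label{se:perim}

We use twice that a continuous function on $[0,T)$ which is non-decreasing on each component of $\cR$ is non-decreasing. This follows from the isolated point argument in Step 3 above.

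\subsection{Lower bound on the perimeter}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Fix $t_1\in(0,T)$, and set
\[
v:=\min\bigg\{|\Gamma_0|,\ \frac12\Big(\frac{\gamma c_d}{4\Lambda_{t_1}}\Big)^{d}\bigg\},\qquad m:=\frac\gamma2\,c_d\,v^{1-1/d}.
\]
If $F$ is bounded and $|F|\le2v$, the isoperimetric inequality gives $\Lambda_{t_1}|F|\le\frac\gamma4\Per(F)$. Hence, by \eqref{coercive},
\begin{equation}\label{compare}
\frac\gamma2\Per(F)\le\cJ_t(F)\le\frac{3\gamma}2\Per(F),\quad t\le t_1 .
\end{equation}
In particular, $\cJ_t(F)\ge m$ whenever $v\le|F|\le2v$. Consider
\[
\mu(t):=m\wedge\inf\big\{\cJ_t(F):\,F\text{ admissible at time }t,\ |F|\le2v\big\},\quad t\in[0,t_1],
\]
with $\inf\emptyset:=\infty$. Restricting the infimum to $|F|\le v$ does not change $\mu$. Since $|\Gamma_0|\ge v$, we have $\mu(0)=m$.

We claim that $\mu$ is continuous. Let $s_n,t_n\to t$. It suffices to show that $\mu(s_n)\le\mu(t_n)+o(1)$, and we may assume that $\mu(t_n)<m$. Choose $F_n$ admissible at time $t_n$, with $|F_n|\le v$ and $\cJ_{t_n}(F_n)\le\mu(t_n)+1/n$. The perimeters of the $F_n$ are bounded by \eqref{compare}. By Lemma \ref{le:semi}(b), $|F_n\cup\Gamma_{s_n}|\le2v$ for large $n$, and $\mu(s_n)\le\cJ_{s_n}(F_n\cup\Gamma_{s_n})\le\mu(t_n)+o(1)$.

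Next, let $[a,b]\subset\cR\cap[0,t_1]$, and let $F$ be admissible at time $b$ with $|F|\le v$. In the notation of Subsection \ref{subse:classical}, set
\[
\sigma:=\inf\{r:\,|A_r|\ge v\}\wedge(b-a).
\]
The function $r\mapsto|A_r|$ is continuous, so that $|A_\sigma|\le v$. If $\sigma<b-a$, then $|A_\sigma|=v$ and $\cJ_{b-\sigma}(A_\sigma+X_\sigma)\ge m$. If $\sigma=b-a$, then $A_\sigma+X_\sigma\supset\Gamma_a$ and $\cJ_a(A_\sigma+X_\sigma)\ge\mu(a)$. Corollary \ref{cor:stop} yields $\cJ_b(F)\ge\mu(a)$, and therefore $\mu(b)\ge\mu(a)$.

It follows that $\mu$ is non-decreasing, so that $\mu(t_1)=m$. Now let $F\supset\Gamma_{t_1}$ be bounded. If $|F|\le v$, then $\frac{3\gamma}2\Per(F)\ge m$ by \eqref{compare}. If $|F|>v$, we use the isoperimetric inequality. In both cases $\Per(F)\ge\frac13c_dv^{1-1/d}$, which gives \eqref{lower}. The case $t=0$ is the isoperimetric inequality.
\end{proof}

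\subsection{Finite lifespan}

The sausage inequality bounds the size of the sausage uniformly in time. We show that this is incompatible with \eqref{lower} over a long period.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $b\in\cR$ with $b\ge2$, and set $S:=S_{0,b}(\Gamma_b)$. The constants below depend only on $\gamma$, $u_0$ and $\Gamma_0$.

\smallskip

\noindent\textbf{Step 1.} Consider the free energy
\[
\mathcal E(t):=\frac12\|u(t,\cdot)-u_\infty\|_2^2+\gamma\Per(\Gamma_t)+u_\infty|\Gamma_t| .
\]
It is finite and continuous on $[0,T)$, by \eqref{duhamel} and the discussion after \eqref{kernel}. On $\cR$, an integration by parts gives
\[
\mathcal E'(t)=-\frac12\|\nabla u\|_2^2+\int_{\partial\Gamma_t}\big((u-u_\infty)+\gamma H+u_\infty\big)V\,\dd\cH^{d-1}=-\frac12\|\nabla u\|_2^2 .
\]
There is no contribution from infinity: outside of a ball, $u-u_\infty$ is a square integrable solution of the heat equation, so that its derivatives are square integrable too. Hence $\mathcal E(b)\le\mathcal E(0)$. As $u_\infty\ge0$, this bounds $\Per(\Gamma_b)$, $|\Gamma_b|$ and $\|u(b,\cdot)-u_\infty\|_2$, and thus $\cJ_b(\Gamma_b)\le C$.

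On the other hand, $\int_Se_0\,\dd x\ge-\|u_0^-\|_1-|\Gamma_0|$. Theorem \ref{thm:sausage} yields $\EE[\Per(S)]\le C$, and so $\EE[|S|^{1-1/d}]\le C$. By Jensen's inequality,
\begin{equation}\label{small}
\EE\big[1/|S|\big]\ge1/C .
\end{equation}

\noindent\textbf{Step 2.} Let $t\in\cR\cap(0,b)$. Applying \eqref{lower} to finite unions of balls, we see that every cover of $\overline{\Gamma_t}$ by open balls of radii $R_i$ satisfies $\sum_iR_i^{d-1}\ge(\log b)^{1-d}/C$. By Frostman's Lemma \cite[Theorem 8.8]{Mat}, there is a probability measure $\nu_t$ on $\overline{\Gamma_t}$ with
\[
\nu_t(B_R(x))\le LR^{d-1}\quad\text{for all }x,R,\qquad L:=C(\log b)^{d-1}.
\]
Summing over dyadic annuli gives $\|G_s*\nu_t\|_\infty\le CLs^{-1/2}$, and trivially $\|G_s*\nu_t\|_\infty\le s^{-d/2}$. Therefore,
\[
\|G_s*\nu_t\|_\infty\le CL\,\omega(s),\qquad\omega(s):=\min\{s^{-1/2},s^{-1}\}.
\]

Choose a finite union $I\subset\cR\cap(0,b)$ of compact intervals with $|I|\ge b/2$. The set $Q:=\bigcup_{t\in I}(\overline{\Gamma_t}+W_t)$ is compact, and $|Q|\le|S|$ by the interior ball argument in Lemma \ref{le:path}. For $h\in(0,1)$, let $\phi_h$ be the uniform probability density on $B_{\sqrt h}$, and set
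\[
f_h(x):=h\sum_{t\in I\cap h\mathbb Z}(\phi_h*\nu_t)(x-W_t).
\]
This function is supported in the $\sqrt h$-neighborhood of $Q$, and $\int f_h\,\dd x\to|I|$ as $h\downarrow0$. Since $\phi_h*\phi_h\le CG_h$,
\[
\EE\big[\|f_h\|_2^2\big]\le Ch^2\sum_{s,t\in I\cap h\mathbb Z}\int G_{|t-s|+h}*\nu_t\,\dd\nu_s
\le CL\,b\int_0^{b+1}\omega(s)\,\dd s\le Cb(\log b)^d .
\]
The Cauchy-Schwarz inequality gives $|I|^2/|Q|\le\liminf_{h\downarrow0}\|f_h\|_2^2$. By Fatou's Lemma, we obtain $\EE[1/|S|]\le C(\log b)^d/b$. Together with \eqref{small}, this bounds $b$. Since $\cR$ is dense, it also bounds $T$.
\end{proof}

\subsection{Local collapse}

We now combine Proposition \ref{prop:weighted} with a De Giorgi iteration along a sequence of stopping times.

\begin{proof}[Proof of Theorem \ref{thm:local}]
Exchanging the phases, it suffices to treat the solid. Arguing by contradiction, we suppose that $0\in\Gamma^*$ and that the compact set $N:=\Gamma^*\cap\overline{B_{3R}}$ satisfies $\cH^{d-1}(N)=0$, for some $R>0$. By the definition of $\Gamma^*$, any given neighborhood of $N$ contains $\Gamma_t\cap B_{3R}$ for all $t$ close to $T$. The constants below depend only on $d$, $\gamma$, $M$, $R$ and $T$.

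\smallskip

\noindent\textbf{Step 1.} For a small $v>0$, to be fixed in Step 2, let $v_k:=8^{-dk}v$ and $R_k:=(1+2^{-k})R$. Choose $\delta\in(0,R/2)$ such that the $2\delta$-neighborhood of $N$ has volume less than $v/2$. Then choose $a\in(t_0,T)$ such that:
\begin{itemize}
\item $\Gamma_t\cap B_{3R}$ lies within distance $\delta$ of $N$ for all $t\in[a,T)$;
\item $\PP(\max_{r\le T-a}|W_r|<\delta)\ge1/2$;
\item $|\Gamma_a\cap B_{R/2}|>0$.
\end{itemize}
The last requirement can be met because $0\in\Gamma^*$. Fix $n$ with $v_n<|\Gamma_a\cap B_{R/2}|$. Cover $N$ by a finite union $F'$ of open balls with $\Per(F')+|F'|<v_n/2$, and take $b\in(a,T)$ with $\Gamma_b\cap B_{3R}\subset F'$. We use the notation of Subsection \ref{subse:classical} with $F:=F'\cup(\RR^d\setminus B_{3R})$, and set
\[
\sigma_k:=\inf\{r:\,|A_r\cap B_{R_k}|\ge v_k\}\wedge(b-a),\quad0\le k\le n .
\]
By continuity, $|A_{\sigma_k}\cap B_{R_k}|\le v_k$.

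\smallskip

\noindent\textbf{Step 2.} For $k<n$, choose $\zeta\in C_c^\infty(B_{R_k})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{R_{k+1}}$, and $|\nabla\zeta|+|\Delta\zeta|\le C4^k$. We apply \eqref{weighted} with $\sigma=\sigma_k$. Its right-hand side is at most $C4^kv_k$, by \eqref{th1} and the choice of $F'$.

On the left-hand side, let $f:=\zeta\bone_{A_{\sigma_k}}$. Then $\|f\|_1\le v_k$ and $\|Df\|\le\Per_\zeta(A_{\sigma_k})+C4^kv_k$. By \eqref{th1} with $\varepsilon=\gamma/4$, the random variable under the expectation is at least $\frac{3\gamma}4\|Df\|-C4^kv_k$. The Sobolev inequality now gives
\[
\EE\big[|A_{\sigma_k}\cap B_{R_{k+1}}|^{1-1/d}\big]\le C4^kv_k .
\]
If $\sigma_{k+1}<\sigma_k$, then $|A_{\sigma_k}\cap B_{R_{k+1}}|\ge v_{k+1}$. By Markov's inequality,
\[
\PP(\sigma_{k+1}<\sigma_k)\le C4^k\,v_k\,v_{k+1}^{-(1-1/d)}\le C2^{-k}v^{1/d}.
\]
We fix $v$ so small that the sum of the right-hand sides over all $k\ge0$ is less than $1/2$.

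\smallskip

\noindent\textbf{Step 3.} With positive probability, $\max|X|<\delta$ and $\sigma_0\le\sigma_1\le\dots\le\sigma_n$. On this event, $A_{b-a}\cap B_{2R}$ is contained in the union of $F'$ and the $2\delta$-neighborhood of $N$, so that its volume is less than $v$. Hence $\sigma_0=b-a$. It follows that $\sigma_n=b-a$, and thus $|A_{b-a}\cap B_R|\le v_n$. However, $A_{b-a}\cap B_R$ contains $(\Gamma_a\cap B_{R/2})-X_{b-a}$, whose volume exceeds $v_n$. This is the desired contradiction.
\end{proof}

\section{Necessary condition for the absence of a jump}\label{se:jump}

\subsection{Proof of Theorem \ref{thm:crit}}

We test \eqref{sausage} over a short time with a set $F$ at a fixed distance from the crystal. The sausage leaves $F$ only on an event of exponentially small probability, and the dominant contribution comes from the neighborhood of $x_0$.

After exchanging the phases, it suffices to derive a contradiction in each of the following two situations:
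\begin{enumerate}
\item[(a$'$)] $D\supset\Gamma_0$ and $\underline{e_0}(x_0)+\gamma H_D(x_0)>0$.
\item[(b$'$)] $D=\Gamma_0$ is smooth and $\Gamma_t\subset\Gamma_0$ for small $t$. The essential lower limit of $e_0+\gamma H_D(x_0)$ at $x_0$ is positive from the solid and non-negative from the liquid.
\end{enumerate}
The last assertion of part (a) follows from the other two with $D=\Gamma_0$, because then $\underline{e_0}=u_0-1$ and $\overline{e_0}=u_0$ on $\partial\Gamma_0$.

\smallskip

\noindent\textbf{Step 1.} Modifying $D$ far from $\partial\Gamma_0$, we may assume that $D\setminus\Gamma_0$ is bounded. We then push $\partial D$ outward by a small smooth function that vanishes only at $x_0$, and to the fourth order there. This does not change $H_D(x_0)$, and it ensures that $\partial D\cap\overline{\Gamma_0}=\{x_0\}$.

Let $\varrho$ be the signed distance to $\partial D$, negative in $D$. There are $\kappa,\ell>0$ such that $\varrho$ is smooth on $\{|\varrho|<10\ell\}$ and
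\begin{equation}\label{force}
\gamma\Delta\varrho(x)+e_0(y)\ge\kappa\chi_0(y)-\kappa'\quad\text{for all }x\in B_{5\ell}(x_0)\text{ and a.e. }y\in B_{5\ell}(x_0),
\end{equation}
where $\kappa':=0$ in case (a$'$) and $\kappa':=\kappa/8$ in case (b$'$). Choose $\eta\in(0,\ell/10)$ such that $\varrho<-5\eta$ on $\overline{\Gamma_0}\setminus B_{\ell/2}(x_0)$. By \eqref{attain}, for small $b\in(0,1)$ and all $t\le b$,
\begin{equation}\label{position}
\varrho\le\eta\ \text{ on }\Gamma_t,\qquad\varrho<-4\eta\ \text{ on }\Gamma_t\setminus B_\ell(x_0).
\end{equation}
The set $F:=\{\varrho<\ell\}$ is admissible at time $b$. Let $X_r:=W_b-W_{b-r}$ and $A:=S_{0,b}(F)-X_b$, and consider
\[
Y:=\cJ_0(A+X_b)-\cJ_0(F+X_b)=\gamma\Per(A)-\gamma\Per(F)+\int_{A\setminus F}e_0(x+X_b)\,\dd x .
\]

\noindent\textbf{Step 2.} We show that $\EE Y\le0$ for small $b$. Note that $\EE[\cJ_0(F+X_b)]=\gamma\Per(F)+\int(\bone_F-\chi_\infty)\,G_b*e_0\,\dd x$. Hence, by \eqref{sausage} and \eqref{duhamel},
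\[
\EE Y\le\frac12\int_0^b\!\int_{\Gamma_s}\Delta G_{b-s}*\bone_F\,\dd y\,\dd s
=-\frac12\int_0^b\!\int_{\Gamma_s}\int_{F^c}\Delta G_{b-s}(y-x)\,\dd x\,\dd y\,\dd s .
\]
In the last integral, $|y-x|\ge\ell-\eta$ by \eqref{position}. Since $\Delta G_\tau(z)=\tau^{-2}(|z|^2-d\tau)\,G_\tau(z)$, the integrand is non-negative as soon as $b\le(\ell-\eta)^2/d$.

\smallskip

\noindent\textbf{Step 3.} We show that $\EE Y>0$ for small $b$. Let $\xi$ be a compactly supported $C^1$ field with $|\xi|\le1$ that equals $\nabla\varrho$ on $\{|\varrho|\le8\ell\}$. It is the outer normal on $\partial F$, so that
\[
Y\ge\int_{A\setminus F}\big(\gamma\dv\xi(x)+e_0(x+X_b)\big)\,\dd x .
\]
Let $\mathcal G:=\{\max_{r\le b}|X_r|\le\ell+4\eta\}$. For each $x\in A\setminus F$, there is a $t\le b$ with $x+X_{b-t}\in\Gamma_t$. On $\mathcal G$, we have $\varrho(x+X_{b-t})\ge-4\eta$, and hence $x+X_{b-t}\in B_\ell(x_0)$ by \eqref{position}. Thus, both $x$ and $x+X_b$ belong to $B_{5\ell}(x_0)$, and \eqref{force} applies. Outside of $\mathcal G$, we use that $\dv\xi$ and $e_0$ are bounded. Since $A\supset\Gamma_0-X_b$, we arrive at
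\begin{equation}\label{EY}
\EE Y\ge\kappa q-\kappa'\,\EE|A\setminus F|-C\,\EE\big[|A\setminus F|\,\bone_{\mathcal G^c}\big],\qquad q:=\EE\big|(\Gamma_0-X_b)\setminus F\big| ,
\end{equation}
with $C$ independent of $b$.

In case (b$'$), a point $x\notin F$ can belong to $A$ only if $x+X$ hits $\overline{\Gamma_0}$ by the time $b$. As $\partial\Gamma_0$ is smooth, $\PP(y+W_s\in\Gamma_0)\ge1/4$ for all $y\in\overline{\Gamma_0}$ and $s\in(0,b]$, provided $b$ is small. The strong Markov property gives $\EE|A\setminus F|\le4q$. So in both cases, the first two terms on the right-hand side of \eqref{EY} add up to at least $\kappa q/2$.

The set $F^c$ contains the ball of radius $\eta/2$ centered at $x_0+(\ell+\eta/2)\nabla\varrho(x_0)$. Every point of this ball is within distance $\ell+2\eta$ of every point of $\Gamma_0\cap B_\eta(x_0)$, and the latter set has positive measure. Therefore,
\[
q=\int_{\Gamma_0}\int_{F^c}G_b(y-x)\,\dd x\,\dd y\ge\frac1C\exp\Big(-\frac{(\ell+2\eta)^2}{2b}\Big).
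\]
Finally, $|A\setminus F|\le C(1+\max|X|)^d$. By L\'evy's inequality $\PP(\max|X|>\lambda)\le2\,\PP(|X_b|>\lambda)$,
\[
\EE\big[|A\setminus F|\,\bone_{\mathcal G^c}\big]\le C\exp\Big(-\frac{(\ell+3\eta)^2}{2b}\Big).
\]
Hence, $\EE Y>0$ for small $b$, which contradicts Step 2. \qed

\subsection{Proof of Corollary \ref{cor:jump}}

Suppose that $\overline{D_1}\not\subset\operatorname{int}\Gamma_s$, and let $\lambda$ be the first parameter for which $\overline{D_\lambda}$ meets $\RR^d\setminus\operatorname{int}\Gamma_s$. Then $D_\lambda\subset\Gamma_s$, and there is a point $x_0\in\partial D_\lambda\cap\partial\Gamma_s$. It is not interior to $\Gamma_{s-}$, so \eqref{downhill} holds at $x_0$.

In case (E), we have $e(s,\cdot)\le u(s-,\cdot)$, and \eqref{downhill} contradicts Theorem \ref{thm:crit}(a). In case (P), Theorem \ref{thm:crit}(b) gives $1+\overline{u(s-,\cdot)}(x_0)+\gamma H(x_0)\ge0$, where $H$ is the mean curvature of $\partial\Gamma_s$. Since $D_\lambda$ touches $\partial\Gamma_s$ from the inside, $H_{D_\lambda}(x_0)\ge H(x_0)$, and \eqref{downhill} is again violated. \qed

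\section{Examples}\label{se:ex}

\subsection{Example: Flat interface}\label{ex:flat}

Let $\Gamma_0=\{x_1<0\}$ and $u_0\equiv-k$. Denote by $\Phi$ the standard normal distribution function. The classical self-similar solution has $\Gamma_t=\{x_1<\beta\sqrt t\}$, with
\[
u=-k+k\,\frac{\Phi(x_1/\sqrt t)}{\Phi(\beta)}\ \text{ in the solid},\qquad
u=-k+k\,\frac{\Phi(-x_1/\sqrt t)}{\Phi(-\beta)}\ \text{ in the liquid}.
\]
The third line of \eqref{SGT} becomes $k=\beta\,\Phi(\beta)\Phi(-\beta)/\Phi'(\beta)$. The right-hand side is continuous in $\beta$ and tends to $\pm1$ as $\beta\to\pm\infty$. Hence, a solution without a jump exists whenever $|u_0|<1$. Although this interface is not compact, the example shows that the constant in Theorem \ref{thm:crit}(a) is the natural one. The theorem states that a curved interface obeys the same bound at every point, once the temperature is measured from its Gibbs-Thomson value.

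\subsection{Example: Melting ball}\label{ex:ball}

Consider a classical solution with $\Gamma_t=B_{R(t)}$, and with $u_0$ as in Theorem \ref{thm:main}(b). Its lifespan is finite and $\inf_tR(t)>0$, in every dimension $d\ge2$. This is the phenomenon studied in \cite{Mei,MWH}. Theorem \ref{thm:main} shows that breakdown before extinction persists under arbitrary perturbations of the shape, large or small.

The time derivative in \eqref{SGT} is essential for this conclusion. Replace the heat equation by Laplace's equation, and take $d=3$. Then
\[
u(t,x)=-\frac{2\gamma}{\max\{|x|,R(t)\}},\qquad R(t)=(R(0)^3-3\gamma t)^{1/3},
\]
is a solution, and the ball shrinks continuously to a point. In this quasi-stationary model, the temperature near the crystal can be lowered at no cost. In \eqref{SGT}, only the latent heat is available to lower it. The sausage inequality shows that, for a small crystal of any shape, the latent heat is not enough.

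\begin{thebibliography}{GNS24}
\bibitem[Luc90]{Lu} S.~Luckhaus, \emph{Solutions for the two-phase Stefan problem with the Gibbs-Thomson law for the melting temperature}, European J. Appl. Math. \textbf{1} (1990).
\end{thebibliography}

\end{document}
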